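# Homogeneity of ultrametric spaces by reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delhommé, Laflamme, Pouzet and Sauer proved that a finite partial isometry of an ultrametric space extends to the whole space as soon as each of its one-point restrictions does. In particular, an ultrametric space with a transitive isometry group is homogeneous. We prove this by the reflection argument of Euclidean geometry, and check with one inequality that the reflections are isometries. We also give short proofs of their completion and embedding theorems, and answer their question about distances in a semilattice.

## 1. The theorem and its earlier proofs

Throughout, $(M,d)$ is an ultrametric space, that is, a metric space in which
$$d(x,z)\le\max\{d(x,y),d(y,z)\}.$$
For $r>0$, the relations $d(x,y)<r$ and $d(x,y)\le r$ are therefore equivalence relations. Their classes are the open balls $B(x,r)$ and the closed balls $B[x,r]$.

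Let $\operatorname{Iso}(M)$ be the group of distance-preserving bijections of $M$. An *orbit* means an orbit of this group. The space is *homogeneous* if every distance-preserving map from a finite subset of $M$ into $M$ extends to an element of $\operatorname{Iso}(M)$.

**Theorem 1** ([1, Theorem 1]). *Let $F\subseteq M$ be finite. A map $\varphi:F\to M$ extends to an element of $\operatorname{Iso}(M)$ if and only if it preserves distances and, for each $x\in F$, the points $x$ and $\varphi(x)$ lie in the same orbit.*

Two consequences are immediate [1, Corollaries 1 and 2]:

- The group $\operatorname{Iso}(M)$ has arity at most 2: a map with finite domain extends whenever all its restrictions to at most two points do.
- The space $M$ is homogeneous if and only if $\operatorname{Iso}(M)$ is transitive.

**Earlier proofs.** The second consequence was proved for countable spaces in [2] and for Polish spaces by Malicki [3, Corollary 4.2]. Etedadialiabadi and Gao give a proof for finite spaces [4, Theorem 7.2]. For Polish spaces, Theorem 1 itself goes back to Malicki and Solecki [5, Lemma 4.4]. A short version is given in [6, Lemma 4.1]. It extends the map point by point to a countable dense set and then by continuity, so it needs both separability and completeness.

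The only earlier proof I know for arbitrary spaces is the induction in [1]. To add a point $a$ to the domain, it chooses a nearest point of $F\setminus\{a\}$ and works with two open balls of radius $d(a,F\setminus\{a\})$. It shows that they lie in a common closed ball of that radius, and glues up to three maps. It then treats separately the cases where the balls are equal and where they are disjoint. Each case uses its own gluing criterion [1, Fact 1(2) and 1(4)], whose verification is left to the reader.

**What is new.** The theorem is not new. The proof is simplified in two ways.

1. We take as radius the distance between the current image of a point and its desired image. The two balls are then always disjoint, and exchanging them fixes every point equidistant from their centres. The exchange does not depend on the rest of $F$. This removes the nearest point, the comparison of radii, and the distinction between equal and disjoint balls.
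2. The exchange is an involution, so we need only show that it does not increase distances. This takes one inequality, which replaces both gluing criteria.

Exchanging two isometric balls is a familiar device. It occurs in [1]; compare also the result of Gao and Kechris [7, Proposition 4.7] that a nontrivial isometry group of a Polish ultrametric space contains an involution. Correcting one point at a time by a reflection is the classical argument for the Euclidean Cartan–Dieudonné theorem.

Section 2 is the whole proof of Theorem 1 and uses no outside result. Sections 3–5 are supplements.

## 2. The proof

**Reflection lemma.** *Let $a,b\in M$ lie in the same orbit. Then some $\sigma\in\operatorname{Iso}(M)$ exchanges $a$ and $b$, fixes every point equidistant from $a$ and $b$, and moves no point by more than $d(a,b)$.*

*Proof.* If $a=b$, take the identity. Otherwise put $r=d(a,b)$ and choose $g\in\operatorname{Iso}(M)$ with $g(a)=b$. The balls $B(a,r)$ and $B(b,r)$ are disjoint, and $g$ maps the first onto the second. Hence
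$$
\sigma(x)=\begin{cases}
g(x)&\text{if }x\in B(a,r),\\
g^{-1}(x)&\text{if }x\in B(b,r),\\
x&\text{otherwise}
\end{cases}
$$
is an involution exchanging $a$ and $b$. It moves no point by more than $r$, because both balls lie in $B[a,r]$. A point equidistant from $a$ and $b$ lies in both balls or in neither. So it lies in neither, and is fixed.

If $d(x,y)<r$, the same line of the definition applies to $x$ and $y$, so $d(\sigma x,\sigma y)=d(x,y)$. If $d(x,y)\ge r$, then
$$d(\sigma x,\sigma y)\le\max\{d(\sigma x,x),\,d(x,y),\,d(y,\sigma y)\}=d(x,y).$$
Thus $\sigma$ does not increase distances. Being its own inverse, it preserves them. ∎

*Proof of Theorem 1.* The conditions are clearly necessary. For sufficiency we use induction on $|F|$; the identity extends the empty map.

Let $x\in F$, and let $h\in\operatorname{Iso}(M)$ agree with $\varphi$ on $F\setminus\{x\}$. The points $h(x)$ and $\varphi(x)$ both lie in the orbit of $x$, so the lemma gives a reflection $\sigma$ exchanging them. For every $y\in F\setminus\{x\}$,
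$$d(\varphi(y),h(x))=d(h(y),h(x))=d(y,x)=d(\varphi(y),\varphi(x)),$$
so $\sigma$ fixes $\varphi(y)$. Hence $\sigma h$ extends $\varphi$. ∎

The proof also shows that the extension can be taken to be a product of at most $|F|$ reflections.

## 3. Completions

In [1], the next result is deduced from a characterization of spectrally homogeneous spaces. Reflections give it directly.

**Theorem 2** ([1, Theorem 11]). *The completion $N$ of a homogeneous ultrametric space $M$ is homogeneous.*

*Proof.* The space $N$ is ultrametric. Every element of $\operatorname{Iso}(M)$ extends to an element of $\operatorname{Iso}(N)$, so $M$ lies in a single orbit of $\operatorname{Iso}(N)$. By Theorem 1, it suffices to show that each $x\in N$ lies in this orbit.

Choose $x_0,x_1,\ldots\in M$ converging to $x$. The lemma gives $\sigma_k\in\operatorname{Iso}(N)$ that sends $x_{k-1}$ to $x_k$ and moves no point by more than $d(x_{k-1},x_k)$. These bounds tend to $0$, so the ultrametric inequality shows that the maps $h_k=\sigma_k\cdots\sigma_1$ form a uniformly Cauchy sequence.

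Their limit $h$ preserves distances, and $h(x_0)=x$. The range of $h$ is complete, hence closed. It is also dense, since each $h_k$ is onto and the convergence is uniform. So $h\in\operatorname{Iso}(N)$. ∎

## 4. The embedding theorem

The other principal result of [1] embeds any ultrametric space $M$ in a homogeneous one. Assume that $M$ is nonempty, and let $D$ be its set of nonzero distances.

For $r\in D$, let $s(r)$ be the supremum, over all closed balls of radius $r$, of the number of open balls of radius $r$ that they contain. We regard this cardinal as an ordinal. This agrees with the definition in [1], since a closed $r$-ball in which the distance $r$ is not attained contains just one open $r$-ball.

Let $H$ be the set of $f\in\prod_{r\in D}s(r)$ whose support $\{r:f(r)\ne0\}$ contains no infinite strictly increasing sequence. Distinct $f,g\in H$ differ only on the union of their supports, so we may define an ultrametric by
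$$d(f,g)=\max\{r:f(r)\ne g(r)\}\qquad(f\ne g).$$

**Theorem 3** ([1, Theorems 4 and 5]). *The space $M$ embeds isometrically in $H$. The space $H$ is homogeneous and has the same set of distances as $M$.*

The proof in [1] constructs an embedding by transfinite recursion and then relabels its coordinates. The proof below writes the final map down at once. Embeddings of this type have a long history, see [8, 9], and I claim no priority for the idea of using balls as coordinates.

*Proof.* Fix a well-ordering $\prec$ of $M$. For each $r\in D$ and each closed $r$-ball $C$, label the open $r$-balls in $C$ by distinct elements of $s(r)$, giving the label $0$ to the one that contains $\min_\prec C$. Let $f_x(r)$ be the label of $B(x,r)$.

If $r<t$ and $f_x(t)\ne0$, then $\min_\prec B[x,t]$ lies outside $B(x,t)$, and hence outside $B[x,r]$. Since $B[x,r]\subseteq B[x,t]$, it follows that
$$\min\nolimits_\prec B[x,t]\ \prec\ \min\nolimits_\prec B[x,r].$$
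An infinite strictly increasing sequence in the support of $f_x$ would thus give an infinite $\prec$-decreasing sequence. Therefore $f_x\in H$.

Let $d(x,y)=t>0$. For $r>t$ we have $B(x,r)=B(y,r)$, so $f_x(r)=f_y(r)$. The balls $B(x,t)$ and $B(y,t)$ are distinct and lie in the same closed $t$-ball, so $f_x(t)\ne f_y(t)$. Hence $d(f_x,f_y)=t$, and $x\mapsto f_x$ is an isometric embedding. In particular, the nonzero distances of $H$ are exactly the elements of $D$.

Finally, given $f,g\in H$, transpose the values $f(r)$ and $g(r)$ in each coordinate $r$. This changes a function only within the supports of $f$ and $g$, so it defines an involution of $H$. It preserves the set on which two functions differ, and it sends $f$ to $g$. Thus $\operatorname{Iso}(H)$ is transitive, and $H$ is homogeneous by Theorem 1. ∎

## 5. Distances in a semilattice

Let $V$ be a join-semilattice with least element $0$. As usual (see [10] for lattices), a *$V$-ultrametric* is a symmetric map $d:M\times M\to V$ that vanishes exactly on the diagonal and satisfies
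$$d(x,z)\le d(x,y)\vee d(y,z).$$
Problem 1 of [1] asks for which $V$ transitivity implies homogeneity. The answer, which I have not seen elsewhere, is that the argument of Section 2 already covers every such $V$.

**Theorem 4.** *Every $V$-ultrametric space with a transitive isometry group is homogeneous if and only if $V$ is linearly ordered.*

*Proof.* Section 2 uses only the linear order on the distances, so it applies verbatim when $V$ is linearly ordered.

Suppose instead that $p,q\in V$ are incomparable. On $\mathbb Z/6\mathbb Z$, put
$$d(2i,2i+1)=p,\qquad d(2i+1,2i+2)=q,$$
and give all other pairs of distinct points the distance $p\vee q$. Each point has exactly one point at distance $p$ and exactly one at distance $q$. So for distinct $x,y,z$ we have $d(x,y)\vee d(y,z)=p\vee q$, and $d$ is a $V$-ultrametric.

The isometries $x\mapsto x+2$ and $x\mapsto1-x$ generate a transitive group. An isometry that fixes a point fixes both its neighbours on the hexagon, and hence fixes every point. So the distance-preserving map $0\mapsto0$, $2\mapsto3$ does not extend. ∎

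In particular, with this definition the answer for the four-element Boolean algebra is negative, contrary to an unproved remark following Problem 1 in [1].

## References

[1] C. Delhommé, C. Laflamme, M. Pouzet and N. Sauer, *On homogeneous ultrametric spaces*, arXiv:1509.04346 (2015).

[2] C. Delhommé, C. Laflamme, M. Pouzet and N. Sauer, *Divisibility of countable metric spaces*, European J. Combin. 28 (2007); arXiv:math/0510254.

[3] M. Malicki, *Separable ultrametric spaces and their isometry groups*, Forum Math. 26 (2014).

[4] M. Etedadialiabadi and S. Gao, *On extensions of partial isometries*, arXiv:1903.09723.

[5] M. Malicki and S. Solecki, *Isometry groups of separable metric spaces*, Math. Proc. Cambridge Philos. Soc. 146 (2009).

[6] M. Malicki, *Generic elements in isometry groups of Polish ultrametric spaces*, arXiv:1312.6563.

[7] S. Gao and A. S. Kechris, *On the classification of Polish metric spaces up to isometry*, Mem. Amer. Math. Soc. 161 (2003), no. 766.

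[8] A. J. Lemin and V. A. Lemin, *On a universal ultrametric space*, Topology Appl. 103 (2000).

[9] P. Ribenboim, *The immersion of ultrametric spaces into Hahn spaces*, J. Algebra 323 (2010).

[10] S. Braunfeld, *Λ-ultrametric spaces and lattices of equivalence relations*, arXiv:1811.11120.
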